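# Odd powers of Hamilton cycles in tournaments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f_k(n)$ be the least integer such that every $n$-vertex tournament with in- and out-degrees at least $n/4+f_k(n)$ contains the $k$-th power of a Hamilton cycle. Draganić, Munhá Correia and Sudakov proved that $f_k(n)=O(n^{1-1/\lceil k/2\rceil})$. Their lower bound matches this for even $k$, provided that the Kővári–Sós–Turán bound is tight, but it leaves a polynomial gap for every odd $k$. We close this gap. We show that $f_3(n)=\Theta(n^{1/3})$, that $f_k(n)=O(n^{1-1/\lfloor k/2\rfloor})$ for every odd $k\ge7$, and that the latter bound holds for $k=5$ up to a polylogarithmic factor. The exponent is optimal unconditionally for $k=3,5,7$, and under the same proviso for all larger odd $k$.

## 1 Introduction

The *$k$-th power* of a directed path or cycle is obtained by joining each vertex to the $k$ vertices that follow it. The *minimum semidegree* $\delta^0(T)$ of a tournament $T$ is the smallest of its in- and out-degrees. The semidegree threshold for Hamiltonicity of tournaments is about $n/4$, and Bollobás and Häggkvist [2] proved that $n/4+o(n)$ already forces any fixed power of a Hamilton cycle. For the corresponding questions in oriented graphs, see [5].

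Let $f_k(n)$ be the least integer such that every $n$-vertex tournament with $\delta^0(T)\ge n/4+f_k(n)$ contains the $k$-th power of a Hamilton cycle. To our knowledge, the best previous bounds are those of Draganić, Munhá Correia and Sudakov.

**Theorem 1.1** ([6]). *Fix $k\ge2$ and let $r=\lfloor k/2\rfloor$. Then $f_k(n)=O(n^{1-1/\lceil k/2\rceil})$, and $f_k(n)=\Omega(\mathrm{ex}(n,K_{r,r})/n)$ for $n\equiv3\pmod 4$. Moreover, $f_3(n)=\Omega(n^{1/5})$ for infinitely many $n$.*

It is conjectured that $\mathrm{ex}(n,K_{r,r})=\Theta(n^{2-1/r})$, and this is known for $r=2,3$ [3, 8]. Under this conjecture, Theorem 1.1 is tight for even $k$. The authors of [6] asked for the answer when $k$ is odd, and expected that the lower bound could be raised. Our main result shows that, for $k\ge5$, it is the upper bound that has the wrong exponent.

**Theorem 1.2.** *Let $k=2r+1\ge3$ be fixed. Then*
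$$f_k(n)=\begin{cases}O(n^{1/3})&\text{if }k=3,\\ n^{1/2}(\log n)^{O(1)}&\text{if }k=5,\\ O(n^{1-1/r})&\text{if }k\ge7.\end{cases}$$

Cubes are a true exception, as the next theorem shows.

**Theorem 1.3.** *For all sufficiently large $n$, there is an $n$-vertex tournament with minimum semidegree $n/4+\Omega(n^{1/3})$ and no cube of a Hamilton cycle.*

Thus $f_3(n)=\Theta(n^{1/3})$. Together with Theorem 1.1, for $n\equiv3\pmod4$ we also get $f_5(n)=n^{1/2+o(1)}$ and $f_7(n)=\Theta(n^{2/3})$. The previous upper bounds in these three cases were $n^{1/2}$, $n^{2/3}$ and $n^{3/4}$. For odd $k\ge9$, Theorem 1.2 is tight up to a constant factor if the conjecture holds. We have not been able to remove the logarithmic factor for $k=5$.

### 1.1 Proof outline

By a result of [6], we may assume that the tournament has a balanced cut $(X,Y)$ with few edges from $X$ to $Y$. The difficulty is to cross this cut in the sparse direction.

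Call a sequence of distinct vertices a *$k$-path* if it is the $k$-th power of a path in the given order. For disjoint vertex sets $X,Y$, a *$(k,t)$-crossing from $X$ to $Y$* is a $k$-path in $X\cup Y$ with the following properties:

- it has between $k$ and $2k$ vertices;
- its first $k$ vertices have at least $t$ common in-neighbours in $X$;
- its last $k$ vertices have at least $t$ common out-neighbours in $Y$.

For $k=2r+1$, put
$$\phi_3(n,C)=Cn^{1/3},\qquad \phi_5(n,C)=Cn^{1/2}(\log n)^C,\qquad \phi_k(n,C)=Cn^{1-1/r}\quad(k\ge7).$$

**Theorem 1.4.** *For every odd $k\ge3$ and every $t$ there is a constant $C$ with the following property. Let $n\ge 3$, and let $X,Y$ be disjoint vertex sets in a tournament with $|X|+|Y|\le n$. If at least $n\phi_k(n,C)$ edges go from $X$ to $Y$, then there is a $(k,t)$-crossing from $X$ to $Y$.*

In [6] the cut is crossed by $k$ vertices of $X$ followed by $k$ vertices of $Y$. This requires a $K_{r+1,r+1}$ directed from $X$ to $Y$. We instead change sides three times, using the order
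$$\dots,x_2,x_1,\quad b_1,\dots,b_r,\quad a_1,\dots,a_r,\quad y_1,y_2,\dots$$
with $x_i,a_i\in X$ and $b_i,y_i\in Y$. From $X$ to $Y$ we now need only two complete bipartite graphs, each with a side of size $r$, and the single edge $x_1y_1$.

The price is that we also need edges $x_i\to a_j$ and $b_j\to y_i$, and these may be hard to find. A tournament can orient the pairs that have a common neighbour across the cut in one way and all other pairs in the opposite way. For $r=1$ this obstruction gives Theorem 1.3. For $r\ge2$ we show that, if such pairs are rare, then the cut contains a surplus of copies of $K_{r,r}$, and that this surplus pays for the rare edges.

We build the crossing from conditionally independent copies of random vertices and track entropy, as in work on Sidorenko's conjecture [4, 15]. Since several estimates must hold at the same outcome, we use pointwise entropy (see [13]). Embeddings that start from a random $K_{r,r}$ appear in [11], which extends [10]. The exponent for cubes agrees with that of a related problem on ordered hexagons [12]. The passage from crossings to Hamilton cycles follows the chain-and-link strategy of [6].

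**Notation.** We write $u\to v$ for an edge and $\vec e(X,Y)$ for the number of edges from $X$ to $Y$. A sequence is *transitive* if each of its vertices dominates all later ones. Logarithms are natural.

Section 2 collects the tools. We prove Theorem 1.4 in Section 3, Theorem 1.2 in Section 4 and Theorem 1.3 in Section 5.

## 2 Preliminaries

### 2.1 Tournaments and regularisation

Every tournament on $2^m$ vertices contains a transitive one on $m$ vertices. We also use Theorem 1.5, Lemma 2.8 and Lemma 2.10 of [6], in the following form.

**Lemma 2.1** ([6]). *Fix $k\ge2$ and let $T$ be an $n$-vertex tournament.*

*(a) Let $\delta>0$, $n\ge(3/\delta)^{1000k}$ and $\delta^0(T)\ge n/4-\delta n/200$. If $\vec e(X,Y)\ge\delta|X||Y|$ for every balanced partition $(X,Y)$, then $T$ contains the $k$-th power of a Hamilton cycle.*

*(b) If $|S|\ge2^{30k}$ and every vertex of $S$ has at least $|A|/20$ in-neighbours in $A$, then $S$ contains a transitive $k$-set with at least $|A|/2^{6k}$ common in-neighbours in $A$. The same holds for out-neighbours.*

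*(c) If $\delta^0(T)\ge n/20$, then all but $O(1)$ vertices can be partitioned into $O(\log n)$ $k$-paths, each with at least $k$ vertices. In each of them, the first $k$ vertices have at least $n/2^{6k}$ common in-neighbours and the last $k$ have at least $n/2^{6k}$ common out-neighbours.*

The next lemma is a form of the Erdős–Simonovits regularisation [9].

**Lemma 2.2.** *For $0<\alpha<1$ there is $D$ such that the following holds. Every graph with at most $n_0$ vertices and at least $Ln_0^{1+\alpha}$ edges has a subgraph $G$ on $n\le n_0$ vertices such that, for some $d\ge Ln^\alpha/4$:*

- *$G$ has at least $2nd$ edges and maximum degree at most $Dd$;*
- *any $m$ vertices of $G$ span at most $4nd(m/n)^{1+\alpha}$ edges.*

**Proof.** Choose a subgraph maximising $e(G)/v(G)^{1+\alpha}$, and write $v(G)=n$ and $e(G)=4nd$. Maximality gives the bound on $d$ and the second property.

Let $U$ be the set of vertices of degree more than $Dd$, so $|U|\le8n/D$. If $U\ne\emptyset$, cover the vertex set by at most $2n/|U|$ sets of size at most $|U|$. Applying the second property to the union of $U$ with each of them shows that at most $32nd(8/D)^\alpha$ edges meet $U$. For large $D$ this is at most $2nd$, and we delete these edges. ∎

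### 2.2 Pointwise entropy and copies

The proofs in Section 3 start from a sequence of counterexamples. Asymptotic notation refers to this sequence, and we pass to subsequences freely. Each proof specifies a parameter $\Delta\to\infty$.

An event is *substantial* if its probability is bounded away from zero, and it holds *whp* if its probability tends to one. We remove events of probability $o(1)$ from substantial events without comment. For real random variables, we say that $P\lesssim Q$ *on $E$* if
$$\Pr(E\text{ and }P>Q+\gamma\Delta)\to0\quad\text{for every fixed }\gamma>0.$$
If $E$ is not mentioned, it is the whole space.

For finite random variables $U,V$, let $h(U\mid V)$ be the random variable which equals $-\log\Pr(U=u\mid V=v)$ when $(U,V)=(u,v)$. Define $h(U)$ similarly, and put
$$I(U;V\mid R)=h(U\mid R)-h(U\mid V,R).$$
The chain rule holds identically. The variable $I(U;V\mid R)$ is symmetric in $U,V$, and it vanishes when they are independent given $R$. These quantities always refer to the whole space, even when we estimate them on an event. For bounded $m$ we have the following facts.

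- **(H1)** $h(U\mid V,R)\lesssim h(U\mid R)$. Hence $h(U_1,\dots,U_m\mid R)\lesssim\sum_i h(U_i\mid R)$.
- **(H2)** If $U$ lies in a set of size $s(V)$ determined by $V$, then $h(U\mid V)\lesssim\log s(V)$.
- **(H3)** If $f\ge0$ and $f(U)>0$, then $h(U)+\log f(U)\lesssim\log\sum_u f(u)$.
- **(H4)** If $U_1,\dots,U_m$ are independent given $(V,R)$, then
$$h(V\mid U_1,\dots,U_m,R)\gtrsim\sum_i h(V\mid U_i,R)-(m-1)h(V\mid R).$$

Indeed, if $f\ge0$ and $\sum_u f(u,v)\le1$ for all $v$, then $\mathbb E[f(U,V)e^{h(U\mid V)}]\le1$. Markov's inequality gives $h(U\mid V)\lesssim-\log f(U,V)$, and (H1)–(H3) are special cases. In (H4), the left side equals $h(V\mid R)+\sum_i h(U_i\mid V,R)-h(U_1,\dots,U_m\mid R)$, and we apply (H1) to the last term.

A *copy of $v$ over $R$* is a new variable drawn from the conditional law of $v$ given $R$, independently of all earlier variables given $R$. At a given outcome, $v$ is *spread over $R$* if $h(v\mid R)\ge\Delta/4$.

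**Lemma 2.3.** *Let $v$ be a random vertex of a tournament. Let $E$ be a substantial event on which $v$ is spread over $R$ and the value of $(v,R)$ has a property $\mathcal P$. For fixed $m$, let $v_1,\dots,v_m$ be new copies of $v$ over $R$. Then there is a substantial event inside $E$ on which every $(v_i,R)$ has property $\mathcal P$ and $(v_m,\dots,v_1,v)$ is transitive. The same holds with the order $(v,v_1,\dots,v_m)$.*

**Proof.** Include being spread in $\mathcal P$, and suppose $\Pr(E)\ge\eta$. Fix the value of $R$. Let $\lambda$ be the conditional law of $v$, and let $S$ be the set of vertices having property $\mathcal P$. Let $S_0$ consist of those $z\in S$ whose in-neighbours in $S$ have measure at most $\eta/8$. Counting ordered pairs in $S_0$ gives
$$\lambda(S_0)^2\le\lambda(S_0)\big(\eta/4+e^{-\Delta/4}\big),$$
so $\lambda(S_0)\le\eta/2$. Therefore, with probability at least $\eta^2/16$, the event $E$ holds, $v_1\in S$ and $v_1\to v$.

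Now $v_2$ is also a copy of $v_1$ over $(R,v)$. Repeat the argument for this copy, adding $v_1\to v$ to the property, and continue in the same way. The other order is symmetric. ∎

**Lemma 2.4.** *Suppose that the edges from $X$ to $Y$ contain no $K_{m,m}$, where $m$ is fixed. Let $a\in X$ and $b\in Y$ be independent given $R$. Then the probability that $a\to b$ and both vertices are spread over $R$ is $o(1)$.*

**Proof.** Fix $R$, and let $q$ be the conditional probability of this event. Take $m$ independent samples of each of $a$ and $b$. By two applications of Jensen's inequality, all $m^2$ pairs satisfy the event with probability at least $q^{m^2}$. This forces two spread samples to coincide, so $q^{m^2}\le m^2e^{-\Delta/4}$. ∎

## 3 Crossing a sparse cut

Throughout this section we regard the edges from $X$ to $Y$ as a bipartite graph. Reversing the tournament and exchanging $X$ with $Y$ preserves this graph, so every statement has a *mirror image*.

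A *biclique* is a pair $(\mathbf x,\mathbf y)\in X^r\times Y^r$ in which all $x_iy_j$ are edges. Repeated vertices are allowed. By Jensen's inequality, a bipartite graph with $pn^2$ edges and parts of size at most $n$ has at least $n^{2r}p^{r^2}$ bicliques.

### 3.1 A direct crossing

We first prove a variant of [6, Theorem 4.1]. It will be used to cover single vertices.

**Lemma 3.1.** *For all $r,t\ge1$ there is $C$ such that the following holds. If $|X|+|Y|\le n$ and $\vec e(X,Y)\ge Cn^{2-1/r}$, then there is a transitive sequence of $r$ vertices of $X$ followed by $r$ vertices of $Y$ which has $t$ common in-neighbours in $X$ and $t$ common out-neighbours in $Y$.*

**Proof.** Take counterexamples with $C\to\infty$. Write $\vec e(X,Y)=pn^2$ and $\Delta=\log(np^r)$. Let $(\mathbf x,\mathbf y)$ be a uniformly random biclique. Then
$$h(\mathbf y)+r\,h(x_i\mid\mathbf y)=h(\mathbf x,\mathbf y)\ge r\log n+r\Delta.$$
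So $h(x_i\mid\mathbf y)\gtrsim\Delta$ by (H2), and likewise $h(y_i\mid\mathbf x)\gtrsim\Delta$.

The vertices $y_2,\dots,y_r$ are distributed as copies of $y_1$ over $\mathbf x$. By Lemma 2.3, the event that $\mathbf y$ is transitive is substantial. This event depends only on $\mathbf y$, and $x_2,\dots,x_r$ are distributed as copies of $x_1$ over $\mathbf y$. Hence $(x_r,\dots,x_1,y_1,\dots,y_r)$ is transitive on a substantial event.

Finally, apply Lemma 2.3 to $t$ copies of $x_r$ over the other $2r-1$ vertices, and then to $t$ copies of $y_r$ over the other $2r-1$ vertices. This gives the required common neighbours, a contradiction. ∎

### 3.2 The setup, and the case of cubes

We begin the proof of Theorem 1.4. Fix $k=2r+1$ and $t$, and take counterexamples with $C\to\infty$. Write $n_0$ for the parameter $n$ of the theorem.

The edges from $X$ to $Y$ contain no $K_{m,m}$ with $m=2^{k+t}$. Otherwise we could take a transitive set of size $k+t$ on each side, and the middle $2k$ vertices would form a crossing. So Lemma 2.4 is available.

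Apply Lemma 2.2 with $\alpha=1/3$ if $r=1$, and with $\alpha=1-1/r$ otherwise. We obtain $G$, $n$ and $d$, and we replace $X,Y$ by the parts of $G$.

In each case we will choose $\Delta$ and a random edge $xy$ of $G$ such that
$$h(x,y)\gtrsim\log(nd)\qquad\text{and}\qquad\log d\gtrsim\Delta/2.\tag{1}$$
Let $a$ be a copy of $x$ over $y$, and let $b$ be a copy of $y$ over $x$. Thus $b,x,y,a$ is a walk in $G$. Since $h(x),h(y)\lesssim\log n$, we have
$$h(x\mid y),\ h(y\mid x),\ h(a\mid x,y),\ h(b\mid x,y)\gtrsim\log d.\tag{2}$$
By Lemma 2.4 with $R=(x,y)$, whp $b\to a$.

**Proof of Theorem 1.4 for $k=3$.** Let $xy$ be uniformly random and put $\Delta=\log(d^3/n)$. Then $\Delta\to\infty$, and (1) holds because $d\le n$. By (2) and two applications of Lemma 2.3, the event $E=\{x\to a,\ b\to y\}$ is substantial.

Suppose first that $y$ is spread over $(x,a)$ on a substantial part of $E$. Lemma 2.3 gives common out-neighbours $y_0,\dots,y_t\in Y$ of $x$ and $a$ such that $(y,y_0,\dots,y_t)$ is transitive. Also $h(x\mid y,a)=h(x\mid y)\gtrsim\log d$. Copying $x$ over $(y,a)$ therefore gives $t$ common in-neighbours of $x,a,y$ in $X$. So $(x,a,y,y_0)$ is a crossing, a contradiction. The mirror image of this argument applies if $x$ is spread over $(y,b)$ on a substantial part of $E$.

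We may therefore assume that $h(y\mid x,a)$ and $h(x\mid y,b)$ are less than $\Delta/4$ on $E$. By (1) and (2),
$$h(x,y\mid a,b)=h(b,x,y,a)-h(a,b)\gtrsim\log(nd^3)-2\log n=\Delta.$$
Hence, on $E$,
$$h(x\mid a,b)=h(x,y\mid a,b)-h(y\mid x,a,b)\gtrsim3\Delta/4,$$
and likewise $h(y\mid a,b)\gtrsim3\Delta/4$. Apply Lemma 2.3 to $t$ copies of $x$ and $t$ copies of $y$, all over $(a,b)$. We get $t$ common in-neighbours of $x,b,a$ in $X$ and $t$ common out-neighbours of $b,a,y$ in $Y$. So $(x,b,a,y)$ is a crossing, again a contradiction. ∎

### 3.3 Higher powers

Now let $r\ge2$. Write $c(\mathbf z)$ for the number of common neighbours in $G$ of the entries of a tuple $\mathbf z$. Let $M$ be the number of bicliques in $G$.

**The parameters.** Put $\Lambda=\log(d^r/n^{r-1})$, so that $\Lambda\to\infty$. Define $g$ by
$$M=nd^re^{(r-1)(\Lambda+g)}=n^{2r}(d/n)^{r^2}e^{(r-1)g}.$$
Thus $g$ measures the surplus of bicliques. As long as $G$ has at least $nd$ edges, we have $0\le g=O(\log n)$.

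Let $\mu$ be the law of the edge $\bar x_1\bar y_1$ of a uniformly random biclique $(\bar{\mathbf x},\bar{\mathbf y})$. While some edge has measure greater than $2r(1+g)^2/(nd)$, delete it and update $M$, $g$ and $\mu$, keeping $n$ and $d$ fixed. (A similar deletion for 4-cycles is used in [14].) Each deletion lowers $g$ by more than $2(1+g)^2/(nd)$, and so raises $1/(1+g)$ by more than $2/(nd)$. The process therefore stops after at most $nd/2$ deletions. At that point $g\ge0$, and every edge has measure at most $2r(1+g)^2/(nd)$.

Let $\zeta=0$ if $r=2$, and $\zeta=1/4$ if $r\ge3$. Put
$$\Delta=\Lambda+\frac{\zeta g}{r-1+\zeta},\qquad\beta=\frac{g}{r-1+\zeta}+\frac{\Delta}{2(r-1)}.$$
These are chosen so that
$$\Lambda+g-(r-1)\beta=\Delta/2.\tag{3}$$
We have $\log(1+g)=o(\Delta)$. For $r\ge3$ this holds because $\Delta\ge\Lambda+g/(4r)$. For $r=2$ it holds because $g=O(\log n_0)$ and $\Lambda\ge2C\log\log n_0$. Hence an edge $xy$ with law $\mu$ satisfies the first part of (1).

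The degree bound gives $\sum_{\mathbf z\in Y^r}c(\mathbf z)=O(nd^r)$. By Hölder's inequality,
$$\sum_{\mathbf z\in X^{r-1}}c(\mathbf z)^r=\sum_{\mathbf z\in Y^r}c(\mathbf z)^{r-1}\le M^{\frac{r-2}{r-1}}\cdot O(nd^r)^{\frac1{r-1}}=O(Me^{-\Lambda-g}).\tag{4}$$
Also $\Pr(c(\bar{\mathbf y})\le s)\le s^{r-1}O(nd^r)/M$ for every $s>0$, and so
$$\log c(\bar{\mathbf y})\gtrsim\Lambda+g.\tag{5}$$
Since $c(\bar{\mathbf y})\le Dd$, this gives the second part of (1).

**Light pairs.** Call a pair $z,z'$ of vertices on the same side, possibly equal, *heavy* if $c(z,z')>e^\beta d^2/n$. Otherwise call it *light*. For the walk $b,x,y,a$ of Section 3.2, define
$$E_1=\{x\to a\text{ and }x,a\text{ is light}\},\qquad E_2=\{b\to y\text{ and }b,y\text{ is light}\}.$$

**Claim 3.2.** *The event $E_1\cap E_2$ is substantial.*

**Proof.** Put $\theta=e^{-\beta}$. Let $\mathcal K\subseteq X^r$ be the set of tuples in which every two entries form a heavy pair. We first show that
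$$|\mathcal K|=O(n^r\theta^{r-1+\zeta}).\tag{6}$$
Since $\sum_{z'}c(z,z')\le D^2d^2$, the set $S$ of heavy partners of a vertex $z$ has size $O(\theta n)$. This proves (6) for $r=2$.

For $r\ge3$, let $S'$ be the set of vertices with more than $\theta^{1/4}d$ neighbours in $S$. Then $|S'|=O(\theta^{3/4}n)$. Since $\frac34(2-\frac1r)\ge\frac54$, Lemma 2.2 shows that there are $O(nd\theta^{5/4})$ edges between $S$ and $S'$. Counting common neighbours outside and inside $S'$ separately, we get
$$\sum_{z',z''\in S}c(z',z'')\le\theta^{1/4}d\cdot Dd|S|+Dd\cdot O(nd\theta^{5/4})=O(nd^2\theta^{5/4}).$$
So $S$ contains $O(n^2\theta^{9/4})$ heavy pairs. A tuple in $\mathcal K$ is determined by its first entry $z$, a heavy pair in $S$, and $r-3$ further vertices of $S$. This proves (6).

By Hölder's inequality and (6), the number of stars with $r$ ordered leaves forming a tuple in $\mathcal K$ is
$$\sum_{\mathbf z\in\mathcal K}c(\mathbf z)\le M^{1/r}|\mathcal K|^{1-1/r}=O\Big(nd^r\,e^{\frac{r-1}{r}(g-(r-1+\zeta)\beta)}\Big)=O(nd^re^{-\Delta/4}).$$

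Now take $x$ together with $4r-1$ copies of $x$ over $y$. These $4r$ vertices are exchangeable, and by (2) they are whp distinct. Any $r$ of them form with $y$ a star whose pointwise entropy is $\gtrsim\log(nd^r)$. By the last display, whp no $r$ of them are pairwise heavy.

Among these $4r$ vertices, those which dominate no light partner are pairwise heavy. So whp there are at most $r-1$ of them. By exchangeability, $x$ dominates a light partner among its copies with probability at least $3/4$.

The mirror statement holds for $4r-1$ copies of $y$ over $x$. Both events occur with probability at least $1/2$, and a union bound over pairs of copies gives $\Pr(E_1\cap E_2)\ge1/(32r^2)$. ∎

**The random structure.** We now extend the walk. Put $x_1=\bar x_1$ and $y_1=\bar y_1$.

1. Let $\mathbf u=(u_1,\dots,u_r)$ be a copy of $\bar{\mathbf y}$ over $x_1$, and let $\mathbf v$ be a copy of $\bar{\mathbf x}$ over $y_1$.
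2. Put $b=u_1$ and $a=v_1$. Then $b,x_1,y_1,a$ is the walk considered above.
3. Let $x_2,\dots,x_r$ be copies of $x_1$ over $(\mathbf u,a)$, and let $y_2,\dots,y_r$ be copies of $y_1$ over $(\mathbf v,b)$.

Write $\mathbf x=(x_1,\dots,x_r)$ and $\mathbf y=(y_1,\dots,y_r)$. The other entries of $\mathbf u$ and $\mathbf v$ are auxiliary and will not be part of the crossing. The following facts and their mirror images are immediate from the construction.

- **(P1)** Each $x_i$ is a common neighbour of $\mathbf u$. We have $h(x_i\mid\mathbf u)=\log c(\mathbf u)$ and $h(\mathbf u)+r\log c(\mathbf u)=\log M$.
- **(P2)** The variables $a$ and $\mathbf u$ are independent given $x_i$. The law of $(\mathbf x,a,\mathbf u)$ is invariant under permutations of $\mathbf u$.
- **(P3)** The pair $(\mathbf u,\mathbf x)$ is independent of $(\mathbf v,\mathbf y)$ given $(b,x_1,a)$, and independent of $(\mathbf v,y_1)$ given $(x_1,a)$.

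Put $Z=(x_1,\dots,x_{r-1},a)$. For a vertex variable $z$, define
$$\psi(z)=r\,h(x_r\mid Z,z)-(r-1)h(x_r\mid Z).$$
If $(\mathbf x,a,z)$ has the same law as $(\mathbf x,a,b)$, then $\psi(z)$ is one fixed function of the value of $(\mathbf x,a,z)$.

**Claim 3.3.**

*(a) On the event that $x_i,a$ is light, $I(x_i;a\mid\mathbf u)\lesssim\beta$.*

*(b) $h(b\mid\mathbf x,a)\gtrsim\Lambda+g$.*

*(c) On the event that all the pairs $x_i,a$ are light, $\frac1r\sum_j\psi(u_j)\gtrsim\Delta/2$.*

**Proof.** (a) The law of $(x_i,\mathbf u,a)$ does not depend on $i$, so take $i=1$. By (1), (2) and (H2), on the given event
$$h(a\mid x_1)=h(x_1,y_1,a)-h(y_1\mid x_1,a)-h(x_1)\gtrsim\log(nd^2)-\log(e^\beta d^2/n)-\log n=\log n-\beta.$$
By (P2), $I(x_1;a\mid\mathbf u)=h(a\mid\mathbf u)-h(a\mid x_1)\lesssim\beta$.

(b) Put $\mathbf u'=(u_2,\dots,u_r)$. The $x_i$ are independent given $(b,\mathbf u',a)$. So (H1), (H4) and (P2) give
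$$h(b\mid\mathbf x,a)\gtrsim h(b\mid\mathbf x,\mathbf u',a)\gtrsim\sum_i h(b\mid x_i,\mathbf u')-(r-1)h(b\mid\mathbf u').$$
Substitute $h(b\mid x_i,\mathbf u')=h(b\mid\mathbf u')+h(x_i\mid\mathbf u)-h(x_i\mid\mathbf u')$ and use (P1). The right side becomes
$$\log M-h(\mathbf u')-\sum_i h(x_i\mid\mathbf u')\gtrsim\log M-h(\mathbf u')-r\log c(\mathbf u').$$
By (H3) and the mirror image of (4), this is $\gtrsim\Lambda+g$.

(c) By the chain rule and (H1),
$$\begin{aligned}\frac1r\sum_j\psi(u_j)&=h(x_r\mid Z)+\sum_j h(u_j\mid\mathbf x,a)-\sum_j h(u_j\mid Z)\\&\gtrsim h(\mathbf x,a,\mathbf u)-\Big(h(Z)+\sum_j h(u_j\mid Z)\Big).\end{aligned}$$
By (P1), (P2) and part (a), on the given event
$$h(\mathbf x,a,\mathbf u)=\log M+h(a\mid x_1)-\sum_{i\ge2}I(x_i;a\mid\mathbf u)\gtrsim\log M+h(a\mid x_1)-(r-1)\beta.$$
Put $\mathbf z=(x_1,\dots,x_{r-1})$. Each $u_j$ is a common neighbour of $\mathbf z$. So (H1)–(H3) and (4) give
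$$h(Z)+\sum_j h(u_j\mid Z)\lesssim h(a\mid x_1)+h(\mathbf z)+r\log c(\mathbf z)\lesssim h(a\mid x_1)+\log M-\Lambda-g.$$
Subtract the two estimates and apply (3). ∎

Let $\mathcal A$ be the event that

- $(x_r,\dots,x_1)$ is transitive;
- for every $i$, we have $x_i\to a$ and the pair $x_i,a$ is light;
- $\psi(b)\ge\Delta/3$.

This event is determined by $(\mathbf x,a,b)$. Let $\mathcal B$ be its mirror image.

**Claim 3.4.** *The event $\mathcal A\cap\mathcal B$ is substantial.*

**Proof.** Let $F\subseteq E_1$ be any substantial event determined by $(b,x_1,a)$. We first show that $F\cap\mathcal A$ is substantial.

Let $F_j$ be the event $F$ with $u_j$ in place of $b$. We can generate $\mathbf u$ by first completing $x_1$ to one side of a random biclique, and then choosing the $u_j$ independently and uniformly from the common neighbourhood of that side. Given that side and $a$, the events $F_j$ are independent and equally likely. Jensen's inequality gives $\Pr(\bigcap_jF_j)\ge\Pr(F)^r$.

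On $E_1$, by (P1), (5), Claim 3.3(a) and (3),
$$h(x_1\mid\mathbf u,a)\gtrsim\Lambda+g-\beta\ge\Delta/2.$$
So Lemma 2.3 gives a substantial event inside $\bigcap_jF_j$ on which the first two conditions of $\mathcal A$ hold. By Claim 3.3(c), on this event some $j$ satisfies $\psi(u_j)\ge\Delta/3$, apart from probability $o(1)$. By the symmetry in (P2), $F\cap\mathcal A$ is substantial.

Now condition on the walk $(b,x_1,y_1,a)$. By (P3), the events $\mathcal A$ and $\mathcal B$ become independent. Their conditional probabilities $q_1$ and $q_2$ depend only on $(b,x_1,a)$ and $(b,y_1,a)$ respectively.

Suppose that $\mathbb E[q_1q_2]\to0$ along a subsequence. Then there is $\eta\to0$ such that whp $\min(q_1,q_2)<\eta$. By Claim 3.2 and mirror symmetry, we may assume that $F=E_1\cap\{q_1<\eta\}$ is substantial. But $\Pr(F\cap\mathcal A)\le\eta$, which contradicts the first part. ∎

**Proof of Theorem 1.4 for $k\ge5$.** Put $\mathbf y'=(y_2,\dots,y_r)$. By (H1) and (P3),
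$$h(b\mid\mathbf x,\mathbf y,a)\gtrsim h(b\mid\mathbf x,\mathbf y,\mathbf v)=h(b\mid\mathbf x,a)-I(b;\mathbf y'\mid\mathbf x,y_1,\mathbf v).$$
The entries of $\mathbf y'$ are copies over $(\mathbf v,b)$. So on $\mathcal B$, by (H1) and the mirror image of Claim 3.3(a),
$$I(b;\mathbf y'\mid\mathbf x,y_1,\mathbf v)\lesssim\sum_{i\ge2}\big(h(y_i\mid\mathbf v)-h(y_i\mid\mathbf v,b)\big)\lesssim(r-1)\beta.$$
Claim 3.3(b) and (3) now give $h(b\mid\mathbf x,\mathbf y,a)\gtrsim\Delta/2$ on $\mathcal B$. Similarly, $h(a\mid\mathbf x,\mathbf y,b)\gtrsim\Delta/2$ on $\mathcal A$.

Call a value of $(\mathbf x,\mathbf y,a,b)$ *good* if $\mathcal A\cap\mathcal B$ holds, $b\to a$, the vertex $b$ is spread over $(\mathbf x,\mathbf y,a)$, and $a$ is spread over $(\mathbf x,\mathbf y,b)$. We have shown that being good is a substantial event.

Put $b_r=b$, and let $b_1,\dots,b_{r-1}$ be copies of $b$ over $(\mathbf x,\mathbf y,a)$. Put $a_1=a$, and let $a_2,\dots,a_r$ be copies of $a$ over $(\mathbf x,\mathbf y,b)$. By Lemma 2.3 there is a substantial event $E^*$ on which

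- $\mathbf b=(b_1,\dots,b_r)$ and $\mathbf a=(a_1,\dots,a_r)$ are transitive;
- all the tuples $(\mathbf x,\mathbf y,a,b_j)$ and $(\mathbf x,\mathbf y,a_j,b)$ are good.

In particular, $b_i\to a_j$ if $i=r$ or $j=1$. For $i<r$ and $j>1$, the vertices $b_i$ and $a_j$ are independent given $(\mathbf x,\mathbf y,a,b)$, and on $E^*$ both are spread over this tuple. By Lemma 2.4 we may assume that $b_i\to a_j$ for these pairs too.

Consider the sequence
$$W=(x_r,\dots,x_1,\ b_1,\dots,b_r,\ a_1,\dots,a_r,\ y_1,\dots,y_r).$$
On $E^*$, each of the four blocks is transitive. For all $i,j$, the pairs $x_ib_j$, $x_ia_j$, $b_ia_j$, $b_iy_j$ and $a_iy_j$ are directed forwards. The distance in $W$ from $x_i$ to $y_j$ is $2r-1+i+j$. This is at most $k$ only for the pair $x_1y_1$, which is an edge of $G$. Hence $W$ is a $k$-path on $2k-2$ vertices.

It remains to find the common neighbours of its ends. The $b_j$ are independent given $(x_r,Z,\mathbf y)$. By (P3) we have $h(x_r\mid Z,\mathbf y,b)=h(x_r\mid Z,b)$, and the same identity holds for each $b_j$. So (H4) and (H1) give, on $E^*$,
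$$h(x_r\mid Z,\mathbf y,\mathbf b)\gtrsim\sum_j h(x_r\mid Z,b_j)-(r-1)h(x_r\mid Z)=\frac1r\sum_j\psi(b_j)\ge\Delta/3.$$
Apply Lemma 2.3 to $t$ copies of $x_r$ over $(Z,\mathbf y,\mathbf b)$. On a substantial event we obtain $t$ vertices of $X$ which dominate $x_r,\dots,x_1,b_1,\dots,b_r,a_1$. These are the first $k$ vertices of $W$.

The mirror argument then gives $t$ common out-neighbours in $Y$ of the last $k$ vertices of $W$. So $W$ is a $(k,t)$-crossing, a contradiction. ∎

## 4 Proof of Theorem 1.2

Fix $k=2r+1$ and put $t=2^{30k}+2k$. Choose $C\ge1$ large enough for Theorem 1.4 and Lemma 3.1, and put $d=5\phi_k(n,C)$. Note that $d\ge n^{1/3}$ and $d\ge5Cn^{1-1/r}$.

Suppose that, for arbitrarily large $n$, there is an $n$-vertex tournament $T$ with $\delta^0(T)\ge n/4+d$ and no $k$-th power of a Hamilton cycle.

### 4.1 Preparation

By Lemma 2.1(a), there is a balanced partition $(A',B')$ with $\vec e(A',B')=o(n^2)$. All but $o(n)$ vertices of $A'$ then have at least $n/4-o(n)$ out-neighbours in $A'$. The average out-degree in $T[A']$ is at most $n/4$, so all but $o(n)$ of them have out-degree $n/4+o(n)$ there. The same holds for in-degrees in $T[B']$.

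Deleting the exceptional vertices leaves sets $A,B$ of size $n/2-o(n)$ such that $T[A]$ and $T[B]$ have minimum semidegree $n/4-o(n)$. Let $V_0$ be the set of deleted vertices.

Let $X$ consist of $A$ and the vertices of $V_0$ with at least $|A|/10$ in-neighbours in $A$. Let $Y$ consist of $B$ and the vertices of $V_0\setminus X$ with at least $|B|/10$ out-neighbours in $B$. Let $s$ be the number of vertices outside $X\cup Y$.

If $|X|\le|Y|$, then $|X|\le(n-s)/2$, and summing out-degrees over $X$ gives
$$\vec e(X,Y)\ge|X|\Big(\frac n4+d-\frac{|X|}2\Big)-s\Big(\frac{|A|}{10}+|V_0|\Big)\ge|X|d\ge\frac{nd}3.\tag{7}$$
If $|Y|\le|X|$, summing in-degrees over $Y$ also gives $\vec e(X,Y)\ge nd/3$.

### 4.2 Constructing short paths

In the next two lemmas, $F$ is any set of $O(\log n)$ forbidden vertices.

**Lemma 4.1.** *If $P,Q\subseteq V(T)$ have size $\Omega(n)$, then $T-F$ contains a $k$-path with between $2k$ and $12k$ vertices whose first $k$ vertices lie in $P$ and whose last $k$ lie in $Q$.*

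**Proof.** Passing to subsets, we may assume that each of $P,Q$ lies in $A\setminus F$ or in $B\setminus F$.

*Both sets lie on the same side.* Call this side, with $F$ removed, $U$, and put $m=|U|$. Then $\delta^0(T[U])=m/2-o(m)$. By counting the edges leaving vertices of $P$, at least $0.48m$ vertices of $U$ have at least $|P|/100$ in-neighbours in $P$. Let $P_1$ be a set of $\lfloor0.48m\rfloor$ such vertices. Define $Q_1$ similarly, using out-neighbours in $Q$.

If $|P_1\cap Q_1|\ge m/100$, this intersection spans $\Omega(n^2)$ edges. Otherwise at most $0.06m$ vertices of $U$ lie outside $P_1\cup Q_1$, and the average vertex of $P_1$ has at least $0.19m$ out-neighbours in $Q_1$. In either case there are $\Omega(n^2)$ edges from $P_1$ to $Q_1$, and hence $\Omega(n^4)$ directed paths on four vertices from $P$ to $Q$ in $U$.

Erdős's theorem [7] states that a $4$-uniform hypergraph with $\Omega(n^4)$ edges contains a complete $4$-partite subhypergraph with parts of any fixed size. Apply it to these paths, after randomly assigning one of the four positions to each vertex. We get disjoint sets $S_1,\dots,S_4$ of size $2^k$, each completely dominating the next, with $S_1\subseteq P$ and $S_4\subseteq Q$. Transitive $k$-subsets of them form the required path, with $4k$ vertices.

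*$P\subseteq B$ and $Q\subseteq A$.* All but $o(n^2)$ pairs are directed from $P$ to $Q$. So there is a $K_{2^k,2^k}$ directed from $P$ to $Q$, and we again take transitive $k$-subsets.

*$P\subseteq A$ and $Q\subseteq B$.* By (7), we have $\vec e(X\setminus F,Y\setminus F)\ge nd/5$. Theorem 1.4 gives a $(k,t)$-crossing $W$ from $X\setminus F$ to $Y\setminus F$.

By Lemma 2.1(b), among the common in-neighbours of the first $k$ vertices of $W$ there is a transitive $k$-set $S\subseteq X\setminus(F\cup W)$ with $\Omega(n)$ common in-neighbours in $A$. Choose $S'\subseteq Y\setminus(F\cup W)$ symmetrically at the other end. Then $(S,W,S')$ is a $k$-path with at most $4k$ vertices.

Using the first case, join $P$ to the common in-neighbourhood of $S$ in $A$, and join the common out-neighbourhood of $S'$ in $B$ to $Q$, avoiding all vertices used so far. The concatenation has at most $12k$ vertices. ∎

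**Lemma 4.2.** *Every vertex $v$ lies on a $k$-path with $3k$ vertices which avoids $F\setminus\{v\}$, whose first $k$ vertices have $\Omega(n)$ common in-neighbours, and whose last $k$ have $\Omega(n)$ common out-neighbours.*

**Proof.** Let $P$ and $Q$ be the in- and out-neighbourhoods of $v$. Sum out-degrees over $P$ if $|P|\le|Q|$, and in-degrees over $Q$ otherwise. This gives $\vec e(P,Q)\ge n(d-1)/4$, so
$$\vec e(P\setminus F,Q\setminus F)\ge nd/5\ge Cn^{2-1/r}.$$
Apply Lemma 3.1 and insert $v$ in the middle of the resulting sequence. We obtain a transitive sequence of $k$ vertices with $t$ common in-neighbours in $P\setminus F$ and $t$ common out-neighbours in $Q\setminus F$. Extend it by $k$ vertices at each end, using Lemma 2.1(b) with $A=V(T)$. ∎

### 4.3 Finishing the proof

Apply Lemma 2.1(c) with $13k$ in place of $k$, and call the resulting $O(\log n)$ paths *chains*. Initially let $F$ consist of the $O(1)$ uncovered vertices and the first and last $k$ vertices of every chain.

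We choose *short paths* one at a time. After each choice, add to $F$ the vertices of the new path and all vertices within distance $13k$ of one of them along a chain.

First, use Lemma 4.2 to put each uncovered vertex on a short path. Arrange these paths and the chains in a cyclic order. Next, for each two consecutive members of this order, apply Lemma 4.1. Here $P$ is the common out-neighbourhood of the last $k$ vertices of the first member, and $Q$ is the common in-neighbourhood of the first $k$ vertices of the second. Throughout, $|F|=O(\log n)$.

Finally, delete from the chains all vertices used by short paths. Any $13k$ consecutive vertices of a chain meet at most one short path, so at least $k$ of them survive. Each chain therefore remains a $k$-path, with its first and last $k$ vertices unchanged. Concatenating all the pieces gives the $k$-th power of a Hamilton cycle. This contradiction proves Theorem 1.2. ∎

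## 5 A lower bound for cubes

As in [6], we use a graph of large girth and forbid the patterns $AABB$ and $AABAB$. The construction there uses girth $12$. Orienting edges according to a linear order lets us use girth $8$.

**Proof of Theorem 1.3.** Put $m=\lfloor(n-1)/4\rfloor$. For every prime power $q$, Benson [1] constructed a $(q+1)$-regular bipartite graph of girth $8$ with parts of size $q^3+q^2+q+1$. Take the largest power of two $q$ for which this size is at most $m$.

Split each vertex into at most eight vertices, sharing its edges as evenly as possible, so that each part has exactly $m$ vertices. Splitting creates no cycle of length less than $8$. We obtain a bipartite graph $G_0$ with parts $A_0,B_0$, girth at least $8$, and all degrees $\Theta(n^{1/3})$.

Fix a linear order on $A_0$ and define a tournament $T_0$ on it. For $u<w$, put $u\to w$ if $u$ and $w$ have a common neighbour in $G_0$, and put $w\to u$ otherwise.

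Let $G$ be the disjoint union of two copies of $G_0$, with parts $A$ and $B$. Write $u_1,u_2$ for the two copies of $u\in A_0$. Define $T$ as follows.

- Put $T_0$ on each copy of $A_0$. Between the copies, put $u_1\to w_2$ if $u=w$ or $w\to u$ in $T_0$, and put $w_2\to u_1$ otherwise. All in- and out-degrees in $T[A]$ are then $m-1$ or $m$.
- Let $T[B]$ be any tournament isomorphic to $T[A]$.
- Direct the edges of $G$ from $A$ to $B$, and all other pairs between these sets from $B$ to $A$.
- Add a set $V_0$ of $n-4m\ge1$ vertices, each dominated by all of $B$ and dominating all of $A$. Orient the pairs inside $V_0$ arbitrarily.

Then $\delta^0(T)\ge m-1+\delta(G_0)=n/4+\Omega(n^{1/3})$.

Suppose that $T$ contains the cube of a Hamilton cycle. Take a maximal segment of the cycle which avoids $V_0$ and meets $B$, and read it as a word in the letters $A,B$. The segment is preceded and followed by vertices of $V_0$, so the word begins with $AAA$ and ends with $BBB$.

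Consider the first $B$ which is not immediately followed by $AA$. It is immediately preceded by $AA$, and it is followed by $B$ or by $AB$. So the word contains $AABB$ or $AABAB$. The first pattern gives a 4-cycle in $G$, which is impossible.

In the second pattern, call the vertices $a,a',b,a'',b'$. Then $a\,b\,a'\,b'\,a''$ is a path in $G$, so it lies in one copy of $G_0$. Since $a\to a'\to a''$, the definition of $T_0$ gives $a<a'<a''$. But also $a\to a''$, so $a$ and $a''$ have a common neighbour in $G$. This closes a cycle of length $4$ or $6$ in $G$, a contradiction. ∎

## 6 Concluding remarks

Theorems 1.1–1.3 determine the exponent of the error term for every $k\le7$. For all larger $k$ they show that it equals $1-1/\lfloor k/2\rfloor$, provided that $\mathrm{ex}(n,K_{r,r})=\Theta(n^{2-1/r})$ for $r=\lfloor k/2\rfloor$. The lower bounds for $k\ge8$ thus remain conditional, while our upper bounds are unconditional.

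It remains open whether $f_5(n)=O(n^{1/2})$. Our proof loses a power of $1+g$, because the edges of a random biclique need not be uniformly distributed. For $r\ge3$, the extra factor $\theta^{1/4}$ in (6) absorbs this loss. For $r=2$, the surplus of 4-cycles only just pays for the required orientations, and nothing is left to absorb it.

## References

[1] C. T. Benson, Minimal regular graphs of girths eight and twelve, *Canad. J. Math.* 18 (1966).

[2] B. Bollobás and R. Häggkvist, Powers of Hamilton cycles in tournaments, *J. Combin. Theory Ser. B* 50 (1990).

[3] W. G. Brown, On graphs that do not contain a Thomsen graph, *Canad. Math. Bull.* 9 (1966).

[4] D. Conlon, J. H. Kim, C. Lee and J. Lee, Some advances on Sidorenko's conjecture, *J. London Math. Soc.* 98 (2018).

[5] L. DeBiasio, J. Han, A. Lo, T. Molla, S. Piga and A. Treglown, Powers of Hamilton cycles in oriented and directed graphs, arXiv:2412.18336.

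[6] N. Draganić, D. Munhá Correia and B. Sudakov, Tight bounds for powers of Hamilton cycles in tournaments, arXiv:2103.10414.

[7] P. Erdős, On extremal problems of graphs and generalized graphs, *Israel J. Math.* 2 (1964).

[8] P. Erdős, A. Rényi and V. T. Sós, On a problem of graph theory, *Studia Sci. Math. Hungar.* 1 (1966).

[9] P. Erdős and M. Simonovits, Some extremal problems in graph theory, in *Combinatorial Theory and its Applications I*, North-Holland, 1970.

[10] Z. Füredi and D. B. West, Ramsey theory and bandwidth of graphs, *Graphs Combin.* 17 (2001).

[11] A. Grzesik, O. Janzer and Z. L. Nagy, The Turán number of blow-ups of trees, arXiv:1904.07219.

[12] E. Győri, D. Korándi, A. Methuku, I. Tomon, C. Tompkins and M. Vizer, On the Turán number of some ordered even cycles, *European J. Combin.* 73 (2018).

[13] T. S. Han, *Information-Spectrum Methods in Information Theory*, Springer, 2003.

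[14] O. Janzer, Disproof of a conjecture of Erdős and Simonovits on the Turán number of graphs with minimum degree 3, *Int. Math. Res. Not.* (2023).

[15] B. Szegedy, An information theoretic approach to Sidorenko's conjecture, arXiv:1406.6738.
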